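\documentclass[a4paper,12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Counting quadruples in odd line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If all singular points of an arrangement of topological lines in $\CP$ have odd multiplicity, then the number of non-concurrent quadruples of lines is even. We prove this with Stokes' theorem and a count of crossing chords. It gives an elementary proof of Golla's congruence modulo 16, with no appeal to Rokhlin's theorem and no assumption of local flatness.
\end{abstract}

\maketitle

By the Sylvester--Gallai theorem, a finite set of real lines has a double point unless it is a pencil. Complex lines behave differently: all twelve singular points of the dual Hesse arrangement are triple. Counting pairs of lines shows that an arrangement of degree $d$ whose singular points are all triple has $d\equiv 1,3\pmod 6$. Golla~\cite[Theorem~1]{Golla} excluded half of these degrees, even when the lines are only locally-flat spheres. We give an elementary proof of his theorem, under weaker hypotheses.

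\begin{thm}\label{t:main}
If every singular point of a topological line arrangement is triple, then its degree is congruent to $1$, $3$, $9$, or $19$ modulo $24$.
\end{thm}

For us, a \emph{topological line} is a topologically embedded $2$-sphere in $\CP$ whose class generates $H_2(\CP)$. An \emph{arrangement} of degree $d$ consists of $d$ such lines, any two of which have exactly one common point. We require neither local flatness nor transversality, so the locally-flat arrangements of~\cite{Golla} are a special case.

\begin{cor}
No topological line arrangement of degree $7$ or $13$ has only triple points.\hfill$\qed$
\end{cor}

For locally-flat lines, degree $7$ is due to Ruberman and Starkston~\cite{RS} and degree $13$ to Golla. K\"uhne, Szemberg, and Tutaj-Gasi\'nska~\cite{KST} excluded degree $13$ for lines over any field. Further restrictions on smooth arrangements with odd multiplicities appear in~\cite{AG}.

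As in~\cite{Golla}, we obtain Theorem~\ref{t:main} from a statement about arbitrary odd multiplicities. The congruence below is~\cite[Theorem~3]{Golla}; we prove it by reading it as a count of quadruples.

\begin{thm}\label{t:odd}
Consider a topological line arrangement of degree $d$ with $t_m$ singular points of multiplicity $m$, and suppose that $t_m=0$ for all even $m$. Then the number of quadruples of lines with no point common to all four is even. Equivalently,
\[
\sum_m (m-1)t_m\equiv d-1 \pmod{16}.
\]
\end{thm}

Golla blows up the singular points, tubes the lines into a characteristic sphere, and applies the locally-flat version~\cite{LW} of the Kervaire--Milnor theorem~\cite{KM}. That deduction is short, but the theorem it invokes contains Rokhlin's theorem and extends it to the topological category. We use instead one identity for four lines in general position, which comes from Stokes' theorem, and add it up modulo $2$.

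The identity is in the spirit of Massey's description of triple linking numbers~\cite{Massey}. Sums of linking data over the incidence graph of an arrangement, arranged so that all choices cancel, occur in the invariants of Artal Bartolo, Florens, and Guerville-Ball\'e~\cite{AFG} and of Cadegan-Schlieper (see~\cite{GB}). The count of chords is of the kind used by Kleitman~\cite{Kleitman} for drawings of complete graphs of odd order. None of the results of these papers is needed.

\subsection*{Notation and background}
The lines are $L_1,\dots,L_d$, each oriented so as to be homologous to a complex line, and $p_{ij}$ is the point $L_i\cap L_j$. We identify a singular point with the set of indices of the lines through it. A \emph{triangle} is a triple of non-concurrent lines, and a quadruple is \emph{generic} if each of its triples is a triangle.

We use two standard facts about a topologically embedded sphere $S\subset\CP$. First, $S$ is a retract of a neighbourhood, by Tietze's theorem. Moving along short geodesics, we see that if $U\supset S$ is open, then every thin enough neighbourhood of $S$ deforms into $S$ inside $U$. Second, $H_k(\CP\setminus S)\cong H^{4-k}(\CP,S)$ by Lefschetz duality~\cite[Theorem~6.2.17]{Spanier}.

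We regard the Hopf bundle $S^5\to\CP$ as a principal $\R/\Z$-bundle, so that the difference of two sections is an $\R/\Z$-valued function. The curvature of its standard connection form $\eta$ is the Fubini--Study form $\omega$, which has period $1$ on a line and satisfies $\int_{\CP}\omega\wedge\omega=1$.

\vskip 0.3cm

All the topology is in the first lemma, which makes no assumption on the multiplicities.

\begin{lemma}\label{l:four}
Given a topological line arrangement, one can assign an element $n_i(j,k)\in\Z/2$ to each ordered triangle $(i,j,k)$ in such a way that:
\begin{itemize}
\item[(a)] $n_i(j,k)+n_i(k,j)=1$;
\item[(b)] for distinct singular points $p,q$ on $L_i$, the function $n_i(j,k)$ of $j\in p\setminus\{i\}$ and $k\in q\setminus\{i\}$ has the form $x_j+y_k$;
\item[(c)] for every generic quadruple $Q$,
\[
\sum_{i\in Q}\ \sum_{\substack{j,k\in Q\setminus\{i\}\\ j<k}} n_i(j,k)=0.
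\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $H^2(\CP)\to H^2(L_i)$ is an isomorphism, duality shows that $H_1$ and $H_2$ of $\CP\setminus L_i$ vanish. Hence so does $H^2$, and the Hopf bundle has a smooth section $s_i$ over $\CP\setminus L_i$.

Mark the singular points, as well as one non-singular point $o_i$ on each $L_i$. Around each marked point $p$ take a small open ball $B_p$ and a smooth section $v_p$ defined near $\overline{B}_p$. The closed balls should be disjoint, and $\overline{B}_p$ should miss the lines not through $p$. If $p\notin L_i$, then $v_p-s_i$ lifts to $\R$ near $\overline{B}_p$. Adding to $s_i$ a cut-off of each such lift, we arrange that
\begin{equation}\label{e:normal}
s_i=v_p\ \text{ on } B_p\quad\text{whenever } p\notin L_i.
\end{equation}

\smallskip
\noindent\emph{Definition of $n_i$.}
Fix $i$, write $o=o_i$, and parametrise $L_i$ by $S^2$. Around the marked points of $L_i$ choose disjoint closed round discs $D_p\subset S^2$, with $D_p$ mapping into $B_p$. Let $\Sigma$ be the complement of their interiors. By a small homotopy, during which $D_p$ stays in $B_p$ and $\Sigma$ stays off the other lines, move the parametrisation to a smooth map $f\colon S^2\to\CP$. (If $L_i$ is smooth, this step is unnecessary.) Pull back the bundle and the sections by $f$.

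Over the disc $S^2\setminus\operatorname{int}D_o$ choose a smooth section $s$ that equals $v_p$ on $D_p$ for each $p\ne o$. For $j\ne i$, set
\[
u_j=s_j-s\colon\Sigma\to\R/\Z.
\]
By~\eqref{e:normal}, $u_j$ vanishes on every boundary circle of $\Sigma$ other than $\partial D_o$ and $\partial D_{p_{ij}}$. On $\partial D_o$ it equals $v_o-s$, whatever $j$ is. This is a clutching function for a bundle of Euler number $\pm1$, so it has degree $\varepsilon=\pm1$. Thus $u_j$ has degree $-\varepsilon$ on $\partial D_{p_{ij}}$, all circles being oriented as part of $\partial\Sigma$. For a triangle $(i,j,k)$, put
\[
g_i(j,k)=\int_\Sigma du_j\wedge du_k.
\]
This is the signed area of the map $(u_j,u_k)\colon\Sigma\to\R^2/\Z^2$. The map sends $\partial D_o$ to the diagonal with degree $\pm1$, and the rest of $\partial\Sigma$ into the two coordinate circles. These three circles cut the torus into two regions of area $\frac12$, and the degrees of the map over the two regions differ by one. Therefore $g_i(j,k)\in\frac12+\Z$, and we define
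\[
n_i(j,k)=g_i(j,k)+\tfrac12 \pmod 2.
\]

\smallskip
\noindent\emph{Properties \textup{(a)} and \textup{(b)}.}
Property (a) holds because $g_i(k,j)=-g_i(j,k)$. For (b), let $j,j'\in p\setminus\{i\}$. The function $u_j-u_{j'}$ vanishes on all boundary circles but $\partial D_p$, and these generate $H_1(\Sigma)$. So it lifts to a function $\varphi\colon\Sigma\to\R$, constant on each of them. For $k\in q\setminus\{i\}$, Stokes' theorem gives
\[
g_i(j,k)-g_i(j',k)=\int_{\partial\Sigma}\varphi\,du_k=\varepsilon\bigl(\varphi(\partial D_o)-\varphi(\partial D_q)\bigr).
\]
This integer does not depend on $k$, which proves (b).

\smallskip
\noindent\emph{Property \textup{(c)}.}
We may suppose that $Q=\{1,2,3,4\}$. For $i\in Q$, write $j<k<l$ for the other three elements, and let $\theta_i=s_i^*\eta$. Then $d\theta_i=\omega$ and $\theta_j-\theta_k=d(s_j-s_k)$. The form
\[
\beta_i=(\theta_j-\theta_l)\wedge(\theta_k-\theta_l)
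\]
is defined and closed away from $L_j\cup L_k\cup L_l$. Since $Q$ is generic, a marked point $p\in L_i$ lies on at most one of these three lines. By~\eqref{e:normal}, two of $\theta_j,\theta_k,\theta_l$ then agree on $B_p$, and $\beta_i$ extends by zero over $B_p$. We get a closed form on an open set $U_i$ that contains $L_i$ and the homotopy to $f$. Its period on $L_i$ is
\begin{equation}\label{e:period}
c_i=\int_\Sigma(du_j-du_l)\wedge(du_k-du_l)=g_i(j,k)+g_i(k,l)-g_i(j,l).
\end{equation}

Choose open neighbourhoods $N_i$ of the four lines so thin that $N_i\cap N_j\subset B_{p_{ij}}$, that $N_i$ misses $B_p$ when $p\notin L_i$, and that $N_i$ deforms into $L_i$ inside $U_i$. The last condition makes $\beta_i-c_i\omega$ exact on $N_i$. Multiply $\theta_i$ by a smooth function that is $0$ near $L_i$ and $1$ outside a compact subset of $N_i$, and call the result $\alpha_i$. It is a $1$-form on all of $\CP$, and $\omega_i=\omega-d\alpha_i$ is supported in $N_i$. Set
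\[
b_i=(\alpha_j-\alpha_l)\wedge(\alpha_k-\alpha_l).
\]
Then $b_i=\beta_i$ on $N_i$. This is clear outside $N_j\cup N_k\cup N_l$. On $N_i\cap N_j$ we have $\alpha_k=\theta_k=\theta_l=\alpha_l$, so both forms vanish, and similarly on $N_i\cap N_k$ and $N_i\cap N_l$. It follows that
\[
\int_{\CP}\omega_i\wedge b_i=c_i\int_{\CP}\omega_i\wedge\omega=c_i.
\]
Now $d(\alpha_i-\alpha_4)=\omega_4-\omega_i$ and $b_4=b_1-b_2+b_3$, so
\[
d\bigl((\alpha_1-\alpha_4)\wedge(\alpha_2-\alpha_4)\wedge(\alpha_3-\alpha_4)\bigr)=\sum_{i=1}^4(-1)^i\,\omega_i\wedge b_i.
\]
Integrating over $\CP$ yields $\sum_i(-1)^i(c_i+\frac12)=0$. By~\eqref{e:period}, the integer $c_i+\frac12$ reduces modulo $2$ to $n_i(j,k)+n_i(k,l)+n_i(j,l)$, and (c) follows.
\end{proof}

What remains is counting. For distinct singular points $p,q$ on a common line $L_i$, let $I(p,q)\in\Z/2$ be the parity of the number of pairs $(j,k)$ with $j\in p\setminus\{i\}$, $k\in q\setminus\{i\}$, and $k<j$. If no line of the arrangement contains both points, let $I(p,q)=0$. When the multiplicities are odd, $p\setminus\{i\}$ and $q\setminus\{i\}$ have even size, so $I(p,q)=I(q,p)$.

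\begin{lemma}\label{l:chords}
If all multiplicities are odd, the number of non-concurrent quadruples has the parity of $\sum I(p,q)$, summed over unordered pairs of distinct singular points.
\end{lemma}

\begin{proof}
Place $1,\dots,d$ in order on a circle, and give the chord $jk$ the colour $p_{jk}$. Each quadruple spans exactly one pair of crossing chords, and these have the same colour precisely when the quadruple is concurrent. So it suffices to show that the number of crossings between colours $p\neq q$ has parity $I(p,q)$.

A chord with neither end in $q$ splits the odd set $q$ into two parts, one of even size, and so crosses an even number of chords of colour $q$. This settles the case $p\cap q=\emptyset$. If $p\cap q=\{i\}$, it leaves only the chords $ij$ with $j\in p\setminus\{i\}$. Put $B=q\setminus\{i\}$, and let $a$ be the number of elements of $B$ between $i$ and $j$. The number of chords of colour $q$ that cross $ij$ is
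\[
a(|B|-a)\equiv a\equiv\#\{k\in B: k<j\}+\#\{k\in B:k<i\}\pmod 2.
\]
Summing over the even number of values of $j$ gives $I(p,q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:odd}]
The singular points on $L_1$ partition the other lines into sets of even size, so $d$ is odd. A triangle whose vertices have multiplicities $m,m',m''$ lies in $d-(m+m'+m''-3)$ generic quadruples, and this number is odd. Adding up Lemma~\ref{l:four}(c) over all generic quadruples, we find
\[
\sum n_i(j,k)=0,
\]
where the sum is over all ordered triangles $(i,j,k)$ with $j<k$.

Group the terms according to the unordered pair $\{p,q\}=\{p_{ij},p_{ik}\}$, which determines $i$. Put $A=p\setminus\{i\}$ and $B=q\setminus\{i\}$. By (a) and then (b), this pair contributes
\[
I(p,q)+\sum_{j\in A,\,k\in B}n_i(j,k)=I(p,q)+|B|\sum_{j\in A}x_j+|A|\sum_{k\in B}y_k=I(p,q).
\]
Hence $\sum I(p,q)=0$, and by Lemma~\ref{l:chords} the number of non-concurrent quadruples is even. In other words, $\sum_m\binom m4t_m\equiv\binom d4\pmod 2$.

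For odd $m$, the product $(m-1)(m-3)$ is divisible by $8$ and $m(m-2)$ is odd. Since these two numbers multiply to $24\binom m4$, we have $(m-1)(m-3)\equiv8\binom m4\pmod{16}$. Our parity statement is therefore equivalent to
\begin{equation}\label{e:sixteen}
\sum_m(m-1)(m-3)t_m\equiv(d-1)(d-3)\pmod{16}.
\end{equation}
Counting pairs of lines gives $\sum_m m(m-1)t_m=d(d-1)$. Subtracting~\eqref{e:sixteen} from this and dividing by $3$, which is invertible modulo $16$, gives the equivalent form in the statement.
\end{proof}

\begin{remark}
For lines over a field of characteristic not $2$, Lemma~\ref{l:four} has a purely algebraic proof. Pass to the algebraic closure. Choose equations $\ell_j$ for the lines, vectors representing the singular points, and a non-zero alternating form $[\cdot,\cdot]_i$ on each plane $\ker\ell_i$. On that plane, $\ell_j=\lambda_{ij}[p_{ij},\cdot]_i$ for some $\lambda_{ij}\neq0$. Fix square roots of $-1$, of each $\lambda_{ij}$, and of each $\ell_j(p)$, and set
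\[
\gamma_i(j,k)=\frac{\sqrt{\ell_j(p_{ik})}\,\sqrt{\lambda_{ik}}}{\sqrt{\ell_k(p_{ij})}\,\sqrt{\lambda_{ij}}}.
\]
Its square is $-1$, so we can define $n_i(j,k)$ by $(-1)^{n_i(j,k)}=\sqrt{-1}\,\gamma_i(j,k)$. Property (a) holds because $\gamma_i(j,k)\gamma_i(k,j)=1$. Property (b) holds because, for fixed $p_{ij}$ and $p_{ik}$, the quotient is a function of $j$ times a function of $k$. Property (c) holds because, in the notation of its proof, all factors cancel in
\[
\prod_{i=1}^4\bigl(\gamma_i(j,k)\gamma_i(k,l)/\gamma_i(j,l)\bigr)^{(-1)^i},
\]
much as in Menelaus' theorem. Thus Theorems~\ref{t:main} and~\ref{t:odd} are also valid over these fields. The Fano plane shows that they fail in characteristic $2$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The degree $d$ is odd, and~\eqref{e:sixteen} says that $16$ divides $(d-1)(d-3)$. Of two consecutive even numbers one is twice an odd number, so the other is divisible by $8$, and $d\equiv1,3\pmod 8$. Moreover $d(d-1)=6t_3$, so $d\equiv0,1\pmod3$. Together these leave the residues $1,3,9,19$ modulo $24$.
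\end{proof}

\end{document}
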